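\documentclass{article}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand\R{\mathbf{R}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{A Short Proof that Stacked Polytopes Fit on a Polynomial-Size Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stacked $d$-polytope is built from a $d$-simplex by repeatedly attaching a
simplex to a facet. Demaine and Schulz proved that, for fixed $d$, these
polytopes have integer realizations whose coordinates are polynomial in the
number $n$ of vertices. We give a short proof of their theorem, with a smaller
bound: all coordinates can be chosen between $0$ and $4d\,n^{2\log_2 d}$.

Each vertex is rounded to the grid at the moment it is inserted. One induction,
which tracks the width of a simplex and the slopes along its sides, shows that
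the result is convex.
\end{abstract}

\section{Introduction}

By Steinitz's Theorem~\cite{S22,Z95}, every 3-connected planar graph is the
graph of a convex 3-polytope, and this polytope can be given integer vertices.
Ziegler~\cite[Problem~4.16]{Z95} asked how large these integers have to be.
Demaine and Schulz~\cite{DS17} obtained a polynomial bound for stacked
polytopes, and they did so in every fixed dimension. This paper gives a simpler
proof of their result.

To \emph{stack} a vertex on a facet of a simplicial polytope is to glue a
pyramid to this facet, low enough that the union is convex and all other facets
remain facets. A \emph{stacked $d$-polytope} is the outcome of finitely many
such steps, starting from a $d$-simplex. A \emph{realization} of a polytope is
a convex polytope of the same combinatorial type.

\paragraph{Our results.}
All logarithms are to base 2. We prove the following.

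\newcommand{\mainthm}{%
\begin{thm}
For $d\ge2$, every stacked $d$-polytope with $n$ vertices has a realization in
which all vertex coordinates are integers between $0$ and $4d\,n^{2\log d}$.
\end{thm}}
\mainthm

The theorem of Demaine and Schulz~\cite[Theorem~1]{DS17} bounds one coordinate
by $6R^3$ and the others by $10d^2R^2$, where $R=dn^{\log(2d)}$. Our bound is
at most $R^2$, so Theorem~1 contains their statement, constants included. For
$d=3$ the grid shrinks from $O(n^{5.17})\times O(n^{5.17})\times O(n^{7.76})$
to a cube of side $12n^{3.17}$.

\paragraph{Related work.}
For general 3-polytopes, the method of Rib\'o Mor, Rote, and
Schulz~\cite{RRS11}, combined with an estimate of Buchin and
Schulz~\cite{BS10}, gives coordinates of size $O(2^{7.21n})$. It draws the graph
in the plane and lifts the drawing with the help of an equilibrium stress. Pak
and Wilson~\cite{PW13} realize simplicial 3-polytopes on a
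$4n^3\times 8n^5\times(500n^8)^n$ grid. They insert the vertices one at a time,
round each to the grid as they go, and lift without using stresses.

Zickfeld~\cite{Z07} found polynomial bounds for two special families of stacked
3-polytopes. The general stacked case is due to Demaine and Schulz, first for
$d=3$~\cite{DS11} and then, with a corrected weight assignment, for all
$d$~\cite{DS17}. The latter paper also shows that some stacked 3-polytopes need
a bounding box of volume $\Omega(n^3)$. Igamberdiev and Schulz~\cite{IS16}
used the construction to treat the duals of stacked 3-polytopes. We know of no
other proof of the polynomial bound.

\paragraph{Our contribution.}
Three ideas are taken from~\cite{DS17}. The polytope is obtained by lifting a
subdivision of one facet. Of the $d$ simplices created by a stacking, one
receives a weight $A$ and the others a common weight $B\le A$. The new vertex
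is raised by $AB$, in our case up to rounding.

The analysis is different. Demaine and Schulz compute their weights from a
heavy path decomposition and first build a polytope with real coordinates. They
prove its convexity by a charging argument for stresses, which are quotients of
determinants. Then they round the horizontal coordinates, redo the charging
argument with error terms, and control a separate rounding of the heights.

We round immediately, as Pak and Wilson do. Our induction hypothesis says that
a subdivision of weight $w$ can be built on \emph{any} grid simplex of width
$w^2$, with slopes at most $w^2$ along the sides. Since the statement holds for
every such simplex, it does not matter how earlier vertices were rounded, and
there are no accumulated errors to estimate. The weights come from a one-line
recurrence, and convexity comes down to two inequalities, \eqref{eq:fold}
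and~\eqref{eq:side}. The proof uses no result of the papers above.
Section~\ref{sec:geometry} sets up standard facts, and
Section~\ref{sec:construction} contains the construction.

\section{Describing a stacked polytope over one of its facets}
\label{sec:geometry}

For $d=2$, Theorem~1 is witnessed by the points $(i,i^2)$, $0\le i<n$. From now
on we assume $d\ge3$.

\subsection{Stacked subdivisions}

Let $U=\{u_1,\dots,u_d\}$. A \emph{stacked subdivision} of $U$ is a family $T$
of $d$-element sets, called \emph{cells}, that is obtained from $\{U\}$ by
repeating the following step: replace a cell $C$ by the $d$ sets $C-u+v$,
$u\in C$, where $v$ is a new element. The new elements are the \emph{inner
vertices} of $T$. If $T\ne\{U\}$ and $v$ is the first inner vertex, then $T$ is
the union of its \emph{parts} $T_1,\dots,T_d$, where $T_k$ is a stacked
subdivision of $U-u_k+v$. Every other inner vertex of $T$ is an inner vertex of
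exactly one part.

We identify facets with their vertex sets. The following fact is well known.

\begin{lem}\label{lem:root}
If $U$ is any facet of a stacked polytope $P$, then the other facets of $P$
form a stacked subdivision of $U$.
\end{lem}
\begin{proof}
This is clear for a simplex. Let $P$ arise from $P'$ by stacking $v$ on $G$,
and assume the claim for $P'$. If $U$ is a facet of $P'$, the stacking is one
more replacement step. Otherwise $U=G-u+v$ for some $u\in G$. Subdividing $U$
with the new element $u$ produces $G$ and the other $d-1$ facets containing $v$.
By induction, $G$ can then be subdivided into the remaining facets of $P'$.
\end{proof}

\subsection{Flat embeddings}

Place $u_1,\dots,u_d$ at the vertices of a $(d-1)$-simplex $F\subset\R^{d-1}$.
A \emph{flat embedding} of $T$ in $F$ puts each inner vertex in the interior of
the simplex that it subdivides. The cells then form a triangulation of $F$. We
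call the $(d-2)$-faces of a $(d-1)$-simplex its \emph{sides}. A side of $F$ is
never subdivided, so it belongs to exactly one cell. Every other side of a cell
belongs to two cells and is called an \emph{inner ridge}.

The \emph{barycentric coordinates} of $F$ are the affine functions $\lambda_k$
on $\R^{d-1}$ with $\lambda_k(u_k)=1$ and $\lambda_k(u_j)=0$ for $j\ne k$. They
sum to $1$. For a point $v$ in the interior of $F$ we write
\[
 p_k=\lambda_k(v),\qquad t_k=\lambda_k/p_k,
\]
and we let $F_k$ be the simplex spanned by $U-u_k+v$. Evaluating at its
vertices shows that the barycentric coordinates of $F_k$ are
\begin{equation}\label{eq:bary}
 t_k \quad\text{and}\quad p_j(t_j-t_k)=\frac{p_k\lambda_j-p_j\lambda_k}{p_k}
 \quad (j\ne k).
\end{equation}
The first one vanishes on the side that $F_k$ shares with $F$. The one with
index $j$ vanishes on the side $F_k\cap F_j$.

\subsection{Liftings and convexity}

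A \emph{lifting} of a flat embedding is a continuous function $f\colon F\to\R$
that agrees on each cell $C$ with an affine function $f_C$. It is \emph{folded}
at the inner ridge between $C$ and $C'$ if $f_{C'}>f_C$ in the interior of $C$.
This condition is symmetric in $C$ and $C'$, because $f_{C'}-f_C$ changes sign
at the ridge. A \emph{roof} is a lifting that is folded at every inner ridge.
The next lemma is the usual passage from local to global convexity
(compare~\cite[Section~2.3]{DRS10} and~\cite[Lemma~4]{DS17}).

\begin{lem}\label{lem:convex}
Let $T\neq\{U\}$, and let $f$ be a roof that vanishes on the boundary of $F$.
Then $0\le f\le f_C$ on $F$ for every cell $C$, and
$Q=\{(x,z): x\in F,\ 0\le z\le f(x)\}$ is a convex $d$-polytope whose facets
are $F\times\{0\}$ and the graphs of $f$ over the cells.
\end{lem}
\begin{proof}
A generic segment in $F$ passes from cell to cell through inner ridges only,
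and the slope of $f$ along it drops at each crossing. So $f$ is concave on
generic segments, and by continuity on all of $F$. In particular $f\le f_C$.
Since $f$ is concave, zero on the boundary, and not identically zero, it is
positive in the interior of $F$. Thus $Q$ is a convex $d$-polytope, and the
listed simplices make up its boundary. No two of them that share a side lie in
a common hyperplane, so each of them is a whole facet.
\end{proof}

\section{The construction}\label{sec:construction}

We first assign weights, then show how to place a single vertex, and finally
choose the heights in the course of the induction.

\subsection{Choosing the weights}

The trivial subdivision $\{U\}$ has \emph{weight} $1$. For any other stacked
subdivision $T$, let $A\ge B$ be the weights of its two heaviest parts, and set
\[
 w(T)=A+(d-1)B+1 .
\]

\begin{lem}\label{lem:weight}
If $T$ has $m$ inner vertices, then $w(T)\le 2(m+1)^{\log d}-1$.
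\end{lem}
\begin{proof}
We use induction on $m$; the case $m=0$ is clear. Put $q=\log d$. Let $a-1$ and
$b-1$ be the numbers of inner vertices of the two heaviest parts, named so that
$a\ge b$. Then $a+b\le m+1$. Both parts have weight at most $2a^q-1$, and one
has weight at most $2b^q-1$. Hence $A\le 2a^q-1$ and $B\le 2b^q-1$. Convexity
of $x\mapsto x^q$ gives $(a+b)^q-a^q\ge(2b)^q-b^q=(d-1)b^q$, and therefore
\[
 w(T)\le 2a^q+2(d-1)b^q-(d-1)\le 2(a+b)^q-1\le 2(m+1)^q-1.\qedhere
\]
\end{proof}

\subsection{Placing a vertex on the grid}

We call a $(d-1)$-simplex in $\R^{d-1}$ \emph{$s$-wide} if it has integer
vertices and each of its barycentric coordinates $\lambda$ satisfies
\[
 |\lambda(x)-\lambda(y)|\le \|x-y\|_\infty/s\qquad\text{for all }x,y\in\R^{d-1}.
\]
Such a simplex is also $s'$-wide for $0<s'\le s$.

\begin{lem}\label{lem:place}
Let $A\ge B\ge1$ and $w=A+(d-1)B+1$, and put $w_1=A$ and $w_2=\dots=w_d=B$.
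Let $F$ be $w^2$-wide, and let $v$ be the point $\sum_k w_ku_k/(w-1)$ with all
coordinates rounded up. Then $v$ lies in the interior of $F$, and for every $k$
the simplex $F_k$ is $w_k^2$-wide and
\begin{equation}\label{eq:p}
 \frac{w_k}{w}<p_k<\frac{w_k}{A+B}.
\end{equation}
\end{lem}
\begin{proof}
Before rounding, the point has barycentric coordinates $w_k/(w-1)$. Rounding
changes each of them by at most $1/w^2$. The number $w_k/(w-1)$ differs from
both $w_k/w$ and $w_k/(w-2)$ by more than $1/w^2$, so $w_k/w<p_k<w_k/(w-2)$.
As $d\ge3$, we have $w-2\ge A+B$, which proves~\eqref{eq:p}. All $p_k$ are
positive, so $v$ is an interior point. Since $p_j+p_k\le1$ for $j\ne k$, the
formulas~\eqref{eq:bary} show that $F_k$ is $p_kw^2$-wide, and
$p_kw^2>w_kw>w_k^2$.
\end{proof}

\subsection{Choosing the heights}

The following lemma is the induction announced in the introduction. The
numbers $\sigma_k$ in it are the slopes along the sides of $F$.

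\begin{lem}\label{lem:main}
Let $T$ be a stacked subdivision of weight $w$, let $F$ be a $w^2$-wide
simplex, and let $h$ be an affine function with integer values at the vertices
of $F$. Then $T$ has a flat embedding in $F$ with integer vertices, and a roof
$f$ with integer values at all vertices, such that for every $k$
\[
 f=h+\sigma_k\lambda_k\quad\text{with a constant }\sigma_k\le w^2
\]
on the cell that contains the side $\{\lambda_k=0\}$. In particular, $f=h$ on
the boundary of $F$.
\end{lem}
\begin{proof}
If $T=\{U\}$, take $f=h$. Otherwise let $A\ge B$ be the weights of the two
heaviest parts, and number the vertices of $F$ so that $T_1$ has weight $A$. In
the notation of Lemma~\ref{lem:place} we then have $w(T_k)\le w_k$ for all $k$.
Place the first inner vertex $v$ as in that lemma, and choose $\zeta$ with
\[
 AB\le\zeta<AB+1
\]
so that $h(v)+\zeta$ is an integer. The affine function $h_k=h+\zeta t_k$
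equals $h(v)+\zeta$ at $v$ and agrees with $h$ at the other vertices of $F_k$.
So we can apply the lemma inductively to $T_k$, $F_k$, and $h_k$. The resulting
roof equals $h_k$ on the boundary of $F_k$, and $h_i=h_j$ on $F_i\cap F_j$.
Hence the $d$ roofs combine into a lifting $f$ of a flat embedding of $T$, with
integer vertices and integer values at the vertices. It remains to check the
folds at the ridges $F_i\cap F_j$ and the slopes along the sides of $F$.

\emph{Folds.} Let $i\neq j$, and let $C\subseteq F_i$ and $C'\subseteq F_j$ be
the cells containing $F_i\cap F_j$. By induction and~\eqref{eq:bary} there are
$\sigma\le w_i^2$ and $\sigma'\le w_j^2$ with
\[
 f_C=h+\zeta t_i+\sigma p_j(t_j-t_i),\qquad
 f_{C'}=h+\zeta t_j+\sigma' p_i(t_i-t_j).
\]
Thus $f_{C'}-f_C=(\zeta-\sigma p_j-\sigma'p_i)(t_j-t_i)$. The second factor is
positive in the interior of $C$. So is the first: the pair $(w_i,w_j)$ is
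$(A,B)$, $(B,A)$, or $(B,B)$, and the upper bound in~\eqref{eq:p} gives
\begin{equation}\label{eq:fold}
 \sigma p_j+\sigma'p_i\;<\;w_iw_j\,\frac{w_i+w_j}{A+B}\;\le\;AB\;\le\;\zeta .
\end{equation}

\emph{Slopes.} The side $\{\lambda_k=0\}$ of $F$ is the side $\{t_k=0\}$ of
$F_k$. By induction, on the cell containing it we have
$f=h_k+\sigma t_k=h+(\zeta+\sigma)\lambda_k/p_k$ for some $\sigma\le w_k^2$.
Since $w_k$ is $A$ or $B$, we have $AB+w_k^2=w_k(A+B)$. The lower bound
in~\eqref{eq:p} now gives
\begin{equation}\label{eq:side}
 \sigma_k=\frac{\zeta+\sigma}{p_k}\;\le\;(AB+1+w_k^2)\,\frac{w}{w_k}
 \;\le\;(A+B+1)\,w\;\le\;w^2 .
\end{equation}
This completes the induction.
\end{proof}

We can now prove the main theorem, which we restate.

\setcounter{thm}{0}
\mainthm
\begin{proof}
The case $d=2$ was settled above. For $d\ge3$, fix a facet $U$ of the polytope.
By Lemma~\ref{lem:root} the other facets form a stacked subdivision $T$ of $U$,
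which has $n-d\geq1$ inner vertices. By Lemma~\ref{lem:weight} its weight $w$
is less than $2n^{\log d}$.

Put $N=(d-1)w^2$, and let $F$ be spanned by the origin and
$Ne_1,\dots,Ne_{d-1}$, where the $e_i$ are the standard basis vectors. The
barycentric coordinates of $F$ are $x_1/N,\dots,x_{d-1}/N$ and
$1-\sum_i x_i/N$, so $F$ is $w^2$-wide. Apply Lemma~\ref{lem:main} with $h=0$.
By Lemma~\ref{lem:convex}, the region under the roof $f$ is a convex polytope
whose facets correspond to $U$ and the cells of $T$. It is therefore a
realization of the given polytope, and its vertices are integer points. Their
first $d-1$ coordinates lie in $[0,N]$. For the last coordinate,
Lemma~\ref{lem:convex} gives $0\le f\le\sigma_1\lambda_1\le w^2\le N$ on $F$.
Finally, $N<4d\,n^{2\log d}$.
\end{proof}

\begin{cor}[Demaine and Schulz~\cite{DS17}]
Let $R=dn^{\log(2d)}$. A stacked $d$-polytope with $n$ vertices has a
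realization with nonnegative integer coordinates that are at most $6R^3$ on one
axis and at most $10d^2R^2$ on the others.
\end{cor}
\begin{proof}
We have $4d\,n^{2\log d}=4R^2/(dn^2)\le R^2$.
\end{proof}

The proof is an algorithm with two passes over the subdivision. The first
computes the weights from the bottom up. The second works from the top down: it
rounds a weighted average of $d$ earlier vertices to get $v$, and gives $v$ the
height $\lceil h(v)+AB\rceil$, where $h$ interpolates the heights of those
vertices. Table~\ref{tab:exp} compares the resulting exponents with the earlier
ones.

\begin{table}[htb]
\centering
\begin{tabular}{lcccccccc}
\toprule
$d$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\midrule
\cite{DS17}, first $d-1$ axes & 5.17 & 6 & 6.65 & 7.17 & 7.62 & 8 & 8.34 & 8.65\\
\cite{DS17}, last axis & 7.76 & 9 & 9.97 & 10.76 & 11.43 & 12 & 12.51 & 12.97\\
Theorem~1, all axes & 3.17 & 4 & 4.65 & 5.17 & 5.62 & 6 & 6.34 & 6.65\\
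\bottomrule
\end{tabular}
\caption{Exponents of $n$ in the coordinate bounds, rounded up.}
\label{tab:exp}
\end{table}

\end{document}
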